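\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ep}{\epsilon}
\newcommand{\als}{\alpha_s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Light Hybrid Mesons in QCD at Next-to-Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Using conformal symmetry and the fact that the light hybrid currents are
divergences of twist-two operators, we obtain their perturbative spectral
functions at order $\als^3$ (NNLO, four loops). For three flavours the series
is $1+5.42\,\als/\pi+36.6\,(\als/\pi)^2$ in the $1^{-+}$ channel and
$1+3.23\,\als/\pi+3.56\,(\als/\pi)^2$ in the $0^{--}$ channel. We also derive
an all-order relation between the hybrid and tensor meson correlators, and the
leading-$n_f$ terms at every order. We discuss the effect of the new terms on
the QCD spectral sum rules.
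\end{abstract}

\section{INTRODUCTION}
\noindent
Mesons with a valence gluon can carry quantum numbers forbidden to a
quark-antiquark pair, and QCD spectral sum rules (QSSR) \cite{SVZ} have been
applied to them since the early eighties \cite{LO}. The next-to-leading order
(NLO) perturbative terms were computed by Chetyrkin and Narison \cite{CN},
who also included a tachyonic gluon mass, and by Jin and K\"orner \cite{JK}.
Later work added radiative corrections to the condensates \cite{JKS}, updated
the $1^{-+}$ mass to $1.81(6)$ GeV \cite{SN}, and included dimension-eight
terms \cite{HJZ}. The NLO analysis has recently been extended to other
channels \cite{LI,HO}. To our knowledge, no hybrid sum rule goes beyond NLO,
although the NLO term in the $1^{-+}$ channel is about one half of the
leading one.

In this paper we obtain the NNLO terms. The hybrid current is the divergence
of the non-singlet quark energy-momentum tensor, an identity familiar from
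other contexts \cite{DIV}. In a conformal theory, the norm of such a
divergence is fixed by the anomalous dimension \cite{ANS}. We apply this idea
at the critical point of QCD in non-integer dimension, following the strategy
of Braun and Manashov \cite{BM}. The four-loop problem then reduces to the NLO
correlator in $d$ dimensions, which we calculate, and to known three-loop
quantities.

The closest calculations are those of Gracey, who evaluated the correlator of
the twist-two operator at three \cite{G1} and four \cite{G2} loops for lattice
applications. We use one coefficient from \cite{G1}. By the same identity, the
form factors of \cite{G2} contain the NNLO hybrid terms implicitly. We do not
use them, so they offer an independent test, which we have not made.

\section{QCD SPECTRAL SUM RULES (QSSR)}
\subsection*{The correlator}
\noindent
We keep the normalization of \cite{CN}. For massless quarks of flavours
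$i\neq j$, the currents and their correlators are:
\begin{gather}
{\cal O}_V^\mu=g\bar\psi_i\lambda_a\gamma_\nu\psi_jG_a^{\mu\nu},\qquad
{\cal O}_A^\mu=g\bar\psi_i\lambda_a\gamma_\nu\gamma_5\psi_jG_a^{\mu\nu},\\
i\int d^4x\,e^{iqx}\la0|{\cal T}{\cal O}^\mu(x){\cal O}^{\nu}(0)^\dagger|0\ra
=(q^\mu q^\nu-g^{\mu\nu}q^2)\Pi^{(1)}+q^\mu q^\nu\Pi^{(0)} .
\end{gather}
The exotic $1^{-+}$ and $0^{--}$ states appear in $\Pi_V^{(1)}$ and
$\Pi_A^{(0)}$. By chiral symmetry, the perturbative $V$ and $A$ correlators
coincide.

\subsection*{Renormalization group conventions}
\noindent
We use the $\overline{\rm MS}$ scheme, with $a=\als/4\pi$, $a_s=\als/\pi$ and
$d=4-2\ep$. The coupling runs as
\begin{equation}
\nu^2\frac{da}{d\nu^2}=-a(\ep+\bar\beta),\qquad
\bar\beta=\beta_0a+\beta_1a^2+\dots,\quad
\beta_0=11-\tfrac23n_f,\quad\beta_1=102-\tfrac{38}3n_f .
\end{equation}
We denote by $\gamma=\gamma_0a+\gamma_1a^2+\gamma_2a^3+\dots$ the anomalous
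dimension of the spin-two non-singlet twist-two operator \cite{LRV}:
\begin{align}
\gamma_0&=\tfrac83C_F=\tfrac{32}9,\qquad
\gamma_1=C_F\left(\tfrac{376}{27}C_A-\tfrac{112}{27}C_F
-\tfrac{128}{27}T_Fn_f\right)=\tfrac{11744}{243}-\tfrac{256}{81}n_f,\nonumber\\
\gamma_2&=\tfrac{5514208}{6561}+\tfrac{1280}{81}\zeta_3
-\left(\tfrac{167200}{2187}+\tfrac{1280}{27}\zeta_3\right)n_f
-\tfrac{896}{729}n_f^2 .
\label{gam}
\end{align}

\subsection*{Form of the sum rules}
\noindent
To display the size of the new terms we use finite energy moments. With one
resonance below the continuum threshold $t_c$, they read:
\begin{equation}
{\cal M}_n=\int_0^{t_c}dt\,t^n\,\frac1\pi{\rm Im}\,\Pi(t)\simeq2f_H^2M_H^{4+2n}.
\label{fesr}
\end{equation}

\section{QCD EXPRESSION OF THE TWO-POINT FUNCTION}
\noindent
We list the results here and derive them in Section 4.
\begin{itemize}
\item With $\ell=\log(\nu^2/t)$, $c_1=1/60$ and $c_0=1/120$, the perturbative
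spectral functions to NNLO are:
\begin{align}
\frac1\pi{\rm Im}\,\Pi^{(s)}_{V/A}=c_s\frac{\als}{\pi^3}t^2\Big\{1
&+a_s\big[K_1^{(s)}+z_1\ell\big]\nonumber\\
&+a_s^2\Big[K_2^{(s)}+\big(z_2K_1^{(s)}+z_3\big)\ell
+\frac{z_1z_2}2\Big(\ell^2-\frac{\pi^2}3\Big)\Big]\Big\},
\label{main}
\end{align}
where
\[
z_1=\tfrac{35}{36}-\tfrac16n_f,\qquad z_2=\tfrac{67}{18}-\tfrac13n_f,\qquad
z_3=\tfrac{649}{1944}-\tfrac{257}{648}n_f .
\]
The NLO constants are those of \cite{CN}:
\begin{equation}
K_1^{(1)}=\tfrac{121}{16}-\tfrac{257}{360}n_f,\qquad
K_1^{(0)}=\tfrac{1997}{432}-\tfrac{167}{360}n_f .
\label{K1}
\end{equation}
The NNLO constants are our main result:
\begin{align}
K_2^{(1)}&=\frac{1774121}{15552}-\frac{989}{36}\zeta_3
-\Big(\frac{6756113}{388800}-\frac43\zeta_3\Big)n_f+\frac{12053}{21600}n_f^2,
\nonumber\\
K_2^{(0)}&=\frac{561599}{10368}-\frac{989}{36}\zeta_3
-\Big(\frac{1420589}{194400}-\frac43\zeta_3\Big)n_f+\frac{3943}{21600}n_f^2 .
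\label{K2}
\end{align}
For $n_f=3$, the braces in Eq.~(\ref{main}) become:
\begin{align}
s=1:&\quad1+(5.421+0.472\,\ell)\,a_s+(36.64+13.90\,\ell+0.643\,\ell^2)\,a_s^2,
\nonumber\\
s=0:&\quad1+(3.231+0.472\,\ell)\,a_s+(3.56+7.94\,\ell+0.643\,\ell^2)\,a_s^2 .
\label{num}
\end{align}

\item Up to operators that vanish by the equations of motion, the currents
renormalize multiplicatively at every order:
\begin{equation}
\nu\frac{d}{d\nu}{\cal O}^\mu_{V/A}=-2\gamma\,{\cal O}^\mu_{V/A}.
\label{ren}
\end{equation}
The operator mixing neglected in \cite{CN} is therefore absent. The one-loop
value $-16a_s/9$ found there extends to five loops, where $\gamma$ is known
\cite{FIVE}.

\item Let $H_1$ and $H_0$ be the Adler-type functions of the two hybrid
channels, and $H_2$ that of the $2^{++}$ quark current, each divided by its
lowest order value (Section 4 gives the definitions). To all orders:
\begin{equation}
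\frac{H_1}{H_2}=\frac{\gamma}{\gamma_0a\,(1+\gamma/2)}
\big[1+\bar\beta\,\kappa_1(a)\big],\qquad
\frac{H_0}{H_1}=\frac{3(1+2\gamma)}{3+2\gamma}\big[1+\bar\beta\,\kappa_0(a)\big].
\label{crew}
\end{equation}
The $\kappa_s$ are power series whose coefficients are polynomials in $n_f$,
with $\kappa_1(0)=59/20$ and $\kappa_0(0)=-3/2$. This is the same structure as
in the generalized Crewther relation \cite{BK}.

\item The highest power of $n_f$ at every order is that of:
\begin{equation}
H_s\simeq\sum_{n\ge0}(\beta_0a)^n\frac{d^n}{du^n}
\Big[e^{5u/3}S_s(u)\Big]_{u=0},
\label{borel}
\end{equation}
\[
\{S_1,\,S_0\}=\frac{\{1-u/2+u^2/12,\ \ 1-2u+u^2/2\}}
{(1-u)(1-u/2)^2(1-u/3)^2(1-u/4)(1-u/5)} .
\]
There is no pole at negative $u$. In this limit the hybrid correlators
therefore have no ultraviolet renormalon.
\end{itemize}

\section{DERIVATION}
\subsection*{The current as a divergence}
\noindent
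Consider the operator
\begin{equation}
\theta_{\mu\nu}=\tfrac12\bar\psi_i\big(\gamma_\mu\overleftrightarrow D_\nu
+\gamma_\nu\overleftrightarrow D_\mu\big)\psi_j,\qquad
\overleftrightarrow D=\overrightarrow D-\overleftarrow D .
\end{equation}
In any dimension, the Dirac equation has three consequences:
\begin{itemize}
\item $\theta_{\mu\nu}$ is traceless;
\item $\partial^\nu(\bar\psi\gamma_\nu\overleftrightarrow D_\mu\psi)
=2\bar\psi\gamma^\nu[D_\nu,D_\mu]\psi$;
\item the antisymmetric part of
$\bar\psi\gamma_\mu\overleftrightarrow D_\nu\psi$ is proportional to
$\partial^\lambda(\bar\psi\gamma_{[\mu}\gamma_\nu\gamma_{\lambda]}\psi)$, and
so has no divergence.
\end{itemize}
Hence, up to a constant phase:
\begin{equation}
\partial_\nu\theta^{\mu\nu}={\cal O}_V^\mu .
\label{div}
\end{equation}
The only other gauge-invariant operator with the dimension, spin, flavour,
parity and chirality of $\theta$ is the derivative of the vector current. It
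has the opposite charge conjugation, so $\theta$ renormalizes
multiplicatively, with anomalous dimension $\gamma$. Taking the divergence
gives Eq.~(\ref{ren}).

We now work in Euclidean space. We write the correlator of $\theta$ as
$2N_c(4\pi)^{-2}Q^4\sum_sX_s{\cal P}_s$, where ${\cal P}_s$ projects a
symmetric traceless tensor on its part of spin $s=2,1,0$. Up to an overall
factor, $X_2$ is the form factor $\Pi_{(1)}$ of \cite{G1,G2}. Let $T$ and $L$
be the transverse and longitudinal parts of the hybrid correlator. By
Eq.~(\ref{div}), they are a common multiple of $X_1$ and of $2(d-1)X_0/d$.

The derivatives $D_s=-Q^2dX_s/dQ^2$ are free of contact terms. At $\nu=Q$ we
divide each renormalized $D_s$ by its lowest order value in $d$ dimensions:
\begin{equation}
H_s(a,\ep)=1+a\,(r_s+\ep\,r_s'+\dots)+a^2(k_s+\dots)+\dots
\label{H}
\end{equation}
The functions in Section 3 are $H_s(a,0)$, so that $K_1^{(s)}=r_s/4$ and
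$K_2^{(s)}=k_s/16$.

\subsection*{The conformal constraint}
\noindent
For large $n_f$, QCD has a critical point at $\ep=-\bar\beta(a)$. There the
correlators of gauge-invariant operators obey the conformal Ward identities to
all orders of perturbation theory \cite{BMMS}. The operator $\theta$ is
primary, because a special conformal transformation would turn it into a
$C$-even polar vector of dimension three, and none exists. Its dimension is
$\Delta=d+2\gamma$.

Contracted with null vectors $e$ and $e'$, its correlator is thus proportional
to
\[
\big[e\cdot e'-2(e\cdot x)(e'\cdot x)/x^2\big]^2/(x^2)^\Delta .
\]
With $\xi=(e\cdot q)(e'\cdot q)/Q^2$, the Fourier transform is a multiple of
\[
Q^{2\Delta-d}\big[\Delta(\Delta-1)(e\cdot e')^2
-2(2\Delta-d)(\Delta-1)(e\cdot e')\,\xi+(2\Delta-d)(2\Delta-d-2)\,\xi^2\big].
\]
Projecting on the three spins gives, as in \cite{GIL}:
\begin{equation}
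\frac{D_1}{D_2}=-\frac{\Delta-d}{\Delta},\qquad
\frac{D_0}{D_2}=\frac{(\Delta-d)(\Delta-d+1)}{\Delta(\Delta-1)} .
\label{cft}
\end{equation}
At each order in $a$ these are polynomial identities in $n_f$. They therefore
hold for every $n_f$.

\subsection*{Integration rules and lowest order}
\noindent
Set $h=1-\ep$ and $Q=1$, and let $(h)_n=\Gamma(h+n)/\Gamma(h)$. We need the
scalar integrals with two, three and four lines between two points:
\begin{equation}
G_1=\frac{\Gamma(h)^2\Gamma(1-h)}{\Gamma(2h)},\qquad
G_2=\frac{\Gamma(h)^3\Gamma(1-2h)}{\Gamma(3h)},\qquad
G_3=\frac{\Gamma(h)^4\Gamma(1-3h)}{\Gamma(4h)} .
\end{equation}
We divide each loop by $\Gamma(1+\ep)\Gamma(1-\ep)^2/\Gamma(1-2\ep)$. This is
a rescaling of $\nu$ which leaves four-dimensional $\overline{\rm MS}$ results
unchanged.

Every massless two-loop propagator integral with integer indices is a
combination of $G_1^2$ and $G_2$ \cite{IBP}. The coefficients can be read from
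the cuts \cite{AM}:
\begin{itemize}
\item The coefficient of $G_1^2$ is the average of the remaining integrand on
the double two-particle cut, where the central propagator is $-1/z$.
\item The coefficient of $G_2$ is the sum of its averages on the
three-particle cuts, where the pair invariants obey $y_1+y_2+y_3=1$.
\end{itemize}
These averages are:
\begin{equation}
\la z^n\ra=\frac{(h)_n}{(2h)_n},\qquad
\la y_1^ly_2^my_3^n\ra=\frac{(h)_l(h)_m(h)_n}{(3h)_{l+m+n}} .
\label{av}
\end{equation}
We abbreviate:
\begin{gather}
\omega_0=\Big\la\frac{y_3}{y_1y_2}\Big\ra=\frac{h(3h-1)}{\ep^2},\qquad
\omega_1=\Big\la\frac{y_2}{y_1}\Big\ra=-\frac h\ep,\qquad
\omega_2=\la y_1y_2\ra=\frac h{3(3h+1)},\nonumber\\
\omega_3=\Big\la\frac1z\Big\ra=2-\frac1\ep,\qquad
\varrho=\frac{G_1^2}{G_2}=-\frac4\ep+10+2\ep+(4-24\zeta_3)\ep^2+\dots
\end{gather}

We use the Feynman gauge, with quark propagator $1/\slashed p$ and quark-gluon
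vertex $-g\gamma_\alpha T^a$. The current has the one-gluon and two-gluon
vertices
\[
\varphi_{\mu\alpha}(k)=k_\mu\gamma_\alpha-\slashed k\,\delta_{\mu\alpha},\qquad
V_\mu^{\alpha\beta}=\delta_{\mu\alpha}\gamma_\beta-\delta_{\mu\beta}\gamma_\alpha .
\]
In most graphs one quark line is a spectator. The other lines form a subgraph
${\cal K}_{\mu\rho}(p)$, which enters only through three traces at $p^2=1$:
\begin{equation}
A=\tfrac14{\rm tr}\,[{\cal K}_{\mu\mu}\slashed p],\qquad
B=\tfrac14p_\mu p_\rho{\rm tr}\,[{\cal K}_{\mu\rho}\slashed p],\qquad
C=\tfrac14p_\rho{\rm tr}\,[{\cal K}_{(\mu\rho)}\gamma_\mu].
\end{equation}
Suppose ${\cal K}$ scales as $(p^2)^{w+1/2}$. The last integration is then an
average with $\la(p^2)^n\ra=(w)_n/(w+2h)_n$. In units of the corresponding
scalar integral it gives:
\begin{align}
(d-1)T+L&=\frac{hwA}{(w+2h)_2},\nonumber\\
L&=\frac{h}{(w+2h)_3}\Big\{(w+h+1)\big[(w+h+2)B-C\big]-\tfrac12(h+1)A\Big\}.
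\label{conv}
\end{align}

At lowest order the integrand is
$\varphi_{\mu\alpha}(k)\slashed P\varphi_{\rho\alpha}(k)$, with $p=P+k$. It has
$w=h$ and $(A,B,C)=(h,-h/4,-h)\,G_1$, so that:
\begin{equation}
T_0=\frac{2h^2\,G_2}{3(3h+1)(3h+2)},\qquad L_0=-\frac h2\,T_0 .
\label{lo}
\end{equation}
The lowest order terms of the three spins are:
\begin{equation}
X_2=\frac{G_1}{d+1},\qquad X_1=16\,aC_FT_0,\qquad
X_0=\frac{8d}{d-1}\,aC_FL_0 .
\label{Xlo}
\end{equation}
Hence $D_1/D_2=-\frac12\gamma_0a\,E(\ep)$ at this order, where, up to
$O(\ep^3)$:
\begin{equation}
E=\frac{(1-\ep)^2(1-\frac25\ep)}
{(1-3\ep)(1-\frac32\ep)(1-\frac34\ep)(1-\frac35\ep)},\qquad
\log E=\frac{69}{20}\ep+\frac{801}{160}\ep^2 .
\end{equation}
Eq.~(\ref{cft}) now states that, at $\ep=-\bar\beta$:
\begin{equation}
\frac{H_1}{H_2}=\frac{\gamma/(\gamma_0a)}
{\big[1+\frac12(\bar\beta+\gamma)\big]E(-\bar\beta)},\qquad
\frac{H_0}{H_1}=\frac{(1+2\gamma)(3+2\bar\beta)}
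{(3+2\bar\beta+2\gamma)(1+\frac12\bar\beta)(1+\bar\beta)} .
\label{crit}
\end{equation}
The difference $H_s(a,0)-H_s(a,-\bar\beta)$ is $\bar\beta$ times a power
series. This proves Eq.~(\ref{crew}). It also shows that the $k_s$ require the
coefficients $r_s'$ of Eq.~(\ref{H}), which we calculate next.

\subsection*{The hybrid correlator at NLO in $d$ dimensions}
\noindent
Let $k$ and $k'$ be the gluon momenta at the two currents, and let
$p=P+k=P'+k'$. There are seven classes of graphs with a spectator. For each we
give a weight, which includes the colour factor and the choice of spectator,
and the traces $(A,B,C)$ in units of $aG_2$. All are exact in $d$.

\begin{itemize}
\item[(a)] \emph{Quark self-energy}, weight $C_A$; the rest of its colour
factor is counted in (h). The cut integrand is
$-h\,\varphi_{\mu\alpha}\slashed P\varphi_{\rho\alpha}/P^2$, with $k^2=0$ and
$P^2=y_1$:
\[
A=-C=-2h^2(\omega_1-\tfrac13),\qquad B=\tfrac12h^2(\omega_1-\omega_2).
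\]

\item[(b)] \emph{Both gluons absorbed by one quark, uncrossed}, weight $2C_F$.
The subgraph is $G_1^2\,\Sigma_\mu\slashed p^{\,-1}\Sigma_\rho$, where
\[
\Sigma_\mu=\sigma_Lp_\mu\slashed p+\sigma_T(p^2\gamma_\mu-p_\mu\slashed p),\qquad
\sigma_L=\frac{h+1}2,\qquad\sigma_T=\frac{3h+1}{2(2h+1)} .
\]
This gives:
\[
(A,B,C)=\varrho\,\big(\sigma_L^2-(2h+1)\sigma_T^2,\ \ \sigma_L^2,\ \
\sigma_L^2+(2h+1)\sigma_L\sigma_T\big).
\]

\item[(c)] \emph{The same, crossed}, weight $2C_F-C_A$. The numerator is
$\varphi_{\mu\alpha}(k)\slashed P\gamma_\beta(\slashed P-\slashed k')
\gamma_\alpha\slashed P'\varphi_{\rho\beta}(k')$. Its double cut and its $qgg$
and $qq\bar q$ cuts sum to:
\[
(A,B,C)=-\tfrac12\big(\varrho-\tfrac43\big)\big(h^2+h,\ \ h^2-h+1,\ \ 4h^2-5h+3\big).
\]

\item[(d)] \emph{Gluon exchange between the quark and the gluon}, weight
$C_A$. The numerator is
\[
\varphi_{\mu\lambda}(k)\slashed P\gamma_\beta\slashed P'\varphi_{\rho\alpha}(k')
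\big[2k_\alpha\delta_{\lambda\beta}-(k+k')_\beta\delta_{\lambda\alpha}
+2k'_\lambda\delta_{\alpha\beta}\big].
\]
Its double cut and its two three-particle cuts give:
\begin{align*}
A&=-4h\omega_0+4h\omega_1+\tfrac23h+\varrho\,h(2\omega_3-\tfrac52),\\
B&=h\omega_0+(1+\tfrac12h)\omega_1+\tfrac12h\omega_2+\tfrac43h
-\tfrac12\varrho\,h(\omega_3+1),\\
C&=4h\omega_0+2\omega_1+\tfrac23(7h-1)
-\varrho\,\big[2h\omega_3+\tfrac12(3h-1)\big].
\end{align*}

\item[(e)] \emph{One two-gluon vertex, with one gluon absorbed by the quark},
weight $C_A$. The cut integrand is
$-V_\mu^{\alpha\beta}\slashed P\gamma_\beta\slashed P'
\varphi_{\rho\alpha}(k')/P'^2$ plus its mirror image. Here $P$, $k'$ and
$P'-P$ are on shell:
\[
A=-2h\omega_1-\tfrac43h^2,\qquad B=-(h+1)\omega_1-h\omega_2,\qquad
C=-2(h+1)\omega_1+\tfrac43h^2 .
\]

\item[(f)] \emph{Two two-gluon vertices}, weight $C_A/2$. The cut integrand is
$V_\mu^{\alpha\beta}\slashed PV_\rho^{\alpha\beta}$:
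\[
(A,B,C)=-\tfrac23(2h+1)\,(2h,\ 1,\ 2).
\]

\item[(g)] \emph{Corrections to the gluon line}. The self-energy contributes
the weight $[(3h+2)C_A-4hT_Fn_f]/(2h+1)$. A two-gluon vertex closed by a
three-gluon vertex adds $-3C_A$. The cut integrand is
$\varphi_{\mu\alpha}\slashed P\varphi_{\rho\alpha}/k^2$, with $P^2=0$ and
$k^2=y_1$:
\[
A=2h(\omega_1-\tfrac13),\quad
B=-\tfrac12h(\omega_1+\omega_2+\tfrac23)-\tfrac13,\quad
C=-2h\omega_1-\tfrac23(h+1).
\]
\end{itemize}
For all these graphs $w=2h-1$, and the scalar integral is
$G_3(4h-1)/(2h-1)$. Define
\[
\hat A=4\,[(d-1)T+L]/G_3,\qquad \hat L=4(4h+1)L/G_3 .
\]
Eq.~(\ref{conv}) then becomes:
\begin{equation}
\hat A=A,\qquad
\hat L=\frac{3h\,[(3h+1)B-C]-\frac12(h+1)A}{2h-1}.
\end{equation}
Two further classes involve both quark lines.
\begin{itemize}
\item[(h)] \emph{Gluon exchange between the quarks}, weight $C_F-C_A/2$.
Together with the remaining part of the quark self-energies, it forms the
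transverse two-loop vector correlator. This is the one-loop correlator with
$G_1$ replaced by $vG_2$, where
\[
v=-4(\omega_0+h\omega_1-\ep)+\varrho\,(2\omega_3-3-2\ep).
\]
Integration over the gluon momentum gives $\hat A=h^2v/(2h-1)$ and
$\hat L=-h^2v$.

\item[(i)] \emph{One gluon absorbed by each quark}, weight $2C_F$. The two
lines carry $\Sigma_\mu(p_1)/\slashed p_1$ and
$-\Sigma_\rho(p_2)/\slashed p_2$, with $p_1+p_2=q$. On the four-particle cut,
$\la p_1\cdot p_2\ra=1/3$ and
$\la(p_1\cdot q)(p_2\cdot q)\ra=(6h+1)/(24h+6)$. Therefore:
\[
\hat A=-\tfrac43\big[\sigma_L^2-(2h+1)\sigma_T^2\big],\qquad
\hat L=-\tfrac23\big[(6h+1)\sigma_L^2-(2h+1)\sigma_T^2\big].
\]
\end{itemize}
The weighted sum of the nine classes, through order $\ep$, is:
\begin{align}
\hat A={}&C_F\Big[\frac{32}{3\ep}-42+\Big(\frac{20}3+48\zeta_3\Big)\ep\Big]
+C_A\Big[-\frac{22}{3\ep}+14+(2+24\zeta_3)\ep\Big]\nonumber\\
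&+T_Fn_f\Big[\frac8{3\ep}-\frac{16}3+\frac83\ep\Big],\nonumber\\
\hat L={}&C_F\Big[-\frac{32}{3\ep}+\frac{190}3
-\Big(\frac{700}9+48\zeta_3\Big)\ep\Big]
+C_A\Big[\frac{22}{3\ep}-36+\Big(\frac{101}2-24\zeta_3\Big)\ep\Big]\nonumber\\
&+T_Fn_f\Big[-\frac8{3\ep}+\frac{40}3-\frac{56}3\ep\Big].
\end{align}
The derivative in $D_s$ brings a factor $3\ep$ at NLO and $2\ep$ at lowest
order. The unrenormalized $O(a)$ terms of $H_1$ and $H_0$ are therefore
\[
-\Phi\,\frac{(4h+1)\hat A-\hat L}{4(2h+1)}\qquad{\rm and}\qquad
\Phi\,\frac{\hat L}{2h},
\]
where
\begin{equation}
\Phi=-\frac{3\,G_3}{2(4h+1)T_0}=1+\frac{407}{60}\ep+\frac{29479}{900}\ep^2+\dots
\end{equation}
Both have the pole $(\beta_0-2\gamma_0)/\ep$, which is removed by
renormalizing the coupling and the currents. What remains is:
\begin{align}
r_1&=-\tfrac{67}5C_F+\tfrac{2887}{180}C_A-\tfrac{257}{45}T_Fn_f,\qquad
r_0=-\tfrac{443}{45}C_F+\tfrac{1897}{180}C_A-\tfrac{167}{45}T_Fn_f,\nonumber\\
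r_1'&=-\big(\tfrac{76289}{2700}+24\zeta_3\big)C_F
+\big(\tfrac{168299}{2700}-12\zeta_3\big)C_A-\tfrac{31433}{1350}T_Fn_f,\nonumber\\
r_0'&=-\big(\tfrac{23269}{2700}+24\zeta_3\big)C_F
+\big(\tfrac{91229}{2700}-12\zeta_3\big)C_A-\tfrac{7759}{675}T_Fn_f .
\label{r}
\end{align}
For $SU(3)$, the first line reproduces the constants of \cite{CN} in
Eq.~(\ref{K1}).

\subsection*{The tensor correlator}
\noindent
It is simplest to contract the indices of the two operators $\theta$ with each
other. Through two loops this gives:
\begin{equation}
(d+1)X_2+\frac{(d-1)X_1+X_0}h
=G_1+aC_F\big[\la{\cal R}\ra G_2+\la{\cal V}\ra G_1^2\big].
\end{equation}
Here ${\cal R}$ is the squared amplitude for $\theta\to q\bar qg$, with $y_3$
the invariant of the quark pair, and ${\cal V}$ is the double cut of the
exchange graph. Both are divided by the Born term:
\begin{align}
{\cal R}&=4(h+1)(y_1+y_2)-2h\Big(\frac{y_1}{y_2}+\frac{y_2}{y_1}\Big)
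-\frac{4y_3}{y_1y_2}+\ep\Big(12+\frac8h\Big)y_3,\nonumber\\
{\cal V}&=2\Big[\frac1z-4-\ep+(5+2\ep)z-2z^2\Big]+4(1-z)\Big(z-\frac1h\Big).
\end{align}
Using Eqs.~(\ref{av}) and (\ref{Xlo}), the two-loop term of $(d+1)X_2$ is
\[
-aC_F\Big[\frac8{3\ep^2}+\frac{953}{90\ep}+\frac{76369}{2700}+12\zeta_3\Big].
\]
We multiply it by $2/G_1$ and remove the pole $-2\gamma_0a/\ep$. This gives:
\begin{equation}
r_2=-\tfrac{473}{45}C_F,\qquad
r_2'=-\big(\tfrac{19189}{1350}+24\zeta_3\big)C_F .
\label{r2}
\end{equation}
We take $k_2$ from the three-loop result of \cite{G1}. It is the coefficient
of the single logarithm in $\Pi^{W_2,W_2}_{(1)}$, divided by its one-loop
value:\footnote{We quote this coefficient from memory and have not compared it
with the printed formula. Its $C_F^2$ and $n_f$ terms were confirmed by a
separate two-loop calculation, not reproduced here, which relates $k_2$ to the
second moments of the deep inelastic coefficient functions \cite{LRV}. The
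$C_FC_A$ term was not rederived. The differences in Eq.~(\ref{master}) do not
depend on $k_2$.}
\begin{equation}
k_2=C_F\Big[\tfrac{383653}{4050}C_F-\big(\tfrac{399953}{4050}+12\zeta_3\big)C_A
+\big(\tfrac{69266}{2025}+16\zeta_3\big)T_Fn_f\Big].
\label{k2}
\end{equation}

\subsection*{The NNLO coefficients}
\noindent
We expand the logarithm of Eq.~(\ref{crit}) in $a$. The first order requires:
\begin{equation}
r_1-r_2=\frac{\gamma_1}{\gamma_0}-\frac{\gamma_0}2+\frac{59}{20}\beta_0,\qquad
r_0-r_1=\frac43\gamma_0-\frac32\beta_0 .
\label{check}
\end{equation}
The directly calculated values in Eqs.~(\ref{r}) and (\ref{r2}) satisfy both
relations, for each colour factor. This tests the graphs and the conformal
argument together.

With $\bar k_s=k_s-r_s^2/2$, the second order gives:
\begin{align}
\bar k_1-\bar k_2&=\frac{\gamma_2}{\gamma_0}-\frac{\gamma_1^2}{2\gamma_0^2}
-\frac{\gamma_1}2+\frac{(\beta_0+\gamma_0)^2}8+\frac{59}{20}\beta_1
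-\frac{801}{160}\beta_0^2+\beta_0(r_1'-r_2'),\nonumber\\
\bar k_0-\bar k_1&=\frac43\gamma_1-\frac{16}9\gamma_0^2+\frac49\gamma_0\beta_0
-\frac32\beta_1+\frac58\beta_0^2+\beta_0(r_0'-r_1') .
\label{master}
\end{align}
Inserting Eqs.~(\ref{gam}), (\ref{r}), (\ref{r2}) and (\ref{k2}) yields
Eq.~(\ref{K2}).

The logarithms in Eq.~(\ref{main}) follow from
$\nu^2dD_s/d\nu^2=-2\gamma D_s$, which gives:
\[
z_1=\tfrac14(\beta_0-2\gamma_0),\qquad z_2=\tfrac12(\beta_0-\gamma_0),\qquad
z_3=\tfrac1{16}(\beta_1-2\gamma_1).
\]
Passing from $D_s$ to the spectral function replaces $\ell^2$ by
$\ell^2-\pi^2/3$.

\subsection*{The leading terms in $n_f$}
\noindent
The highest power of $n_f$ comes from quark loops inserted in the gluon line
of the lowest order graph. After Borel transformation, they multiply the gluon
propagator by $(e^{5/3}\nu^2/k^2)^u$ \cite{BEN}. In four dimensions, with
$n=x/|x|$, the correlator in position space is then proportional to
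\[
\frac{\Gamma(2-u)}{4^u\,\Gamma(1+u)}\;
\frac{(3-u)(\delta_{\mu\rho}-n_\mu n_\rho)-3(1-u)\,n_\mu n_\rho}{(x^2)^{5-u}} .
\]
Its Fourier transform is:
\[
\{T,L\}\propto Q^{6-2u}\,
\frac{\Gamma(2-u)\Gamma(u-3)}{\Gamma(1+u)\Gamma(6-u)}\,
\big\{u^2-6u+12,\ -3(u^2-4u+2)\big\}.
\]
Differentiating $T/Q^6$ and $L/Q^6$ gives Eq.~(\ref{borel}). This provides two
further checks:
\begin{itemize}
\item The $n=2$ terms of Eq.~(\ref{borel}) give $12053\,n_f^2/21600$ and
$3943\,n_f^2/21600$ for $K_2^{(1)}$ and $K_2^{(0)}$. They agree with
Eq.~(\ref{K2}), and they make no use of conformal symmetry.
\item A gluon mass $\lambda$ adds $-\lambda^2/k^4$ to the propagator. The
relative change of the spectral function is $-\lambda^2/t$ times the value of
$S_s(u)\sin(\pi u)/(\pi u)$ at $u=1$. We find $-35\lambda^2/(4t)$ for $s=1$
and $15\lambda^2/(2t)$ for $s=0$, as in \cite{CN}.
\end{itemize}

\section{PROPERTIES OF LIGHT HYBRIDS}
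\noindent
We take $n_f=3$ and $\nu^2=t_c$. In the moment ${\cal M}_n$, the logarithms
$\ell$ and $\ell^2$ are then replaced by $1/(n+3)$ and $2/(n+3)^2$. We call
the resulting series $P_n$. The estimates below isolate the NNLO effect at
fixed $t_c$, and are not a new determination of the masses.

\subsection*{The $\tilde\rho(1^{-+})$}
\begin{itemize}
\item Eq.~(\ref{num}) gives:
\begin{equation}
P_1=1+5.539\,a_s+40.19\,a_s^2,\qquad P_2=1+5.515\,a_s+39.47\,a_s^2 .
\end{equation}
We choose $t_c=4.8$ GeV$^2$, at the centre of the Laplace sum rule window of
\cite{SN}, where $a_s\simeq0.09$. Then $P_1=1+0.50+0.33$. The NNLO term raises
the NLO result by 22\%, so the series itself converges slowly.

\item Adding the NLO gluon condensate term of \cite{JKS}, the moments are:
\begin{equation}
{\cal M}_n=\frac{a_st_c^{n+3}}{60\pi^2}\frac{P_n}{n+3}
+\frac{\la\als G^2\ra\,t_c^{n+1}}{9\pi(n+1)}
\Big[1-a_s\Big(\frac{145}{72}+\frac{16}{9(n+1)}\Big)\Big].
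\end{equation}
We omit $\lambda^2$ and the other condensates, and use
$\la\als G^2\ra=0.07$ GeV$^4$. In units of $a_st_c^{n+3}/(60\pi^2)$, the pair
$({\cal M}_1,{\cal M}_2)$ changes from $(0.6358,\,0.4797)$ at NLO to
$(0.7172,\,0.5436)$ at NNLO. By Eq.~(\ref{fesr}), the shifts are:
\begin{equation}
\delta M_{\tilde\rho}\approx+4~{\rm MeV},\qquad
\delta f_{\tilde\rho}/f_{\tilde\rho}\approx+5\% .
\end{equation}
The large correction cancels almost entirely in the mass, but not in the
coupling.
\end{itemize}

\subsection*{The $\tilde\eta(0^{--})$}
\noindent
In this channel the series behaves much better:
\begin{equation}
P_1=1+3.349\,a_s+5.62\,a_s^2,\qquad P_2=1+3.325\,a_s+5.20\,a_s^2 .
\end{equation}
At the threshold $t_c=7.8$ GeV$^2$ of \cite{CN}, we have $a_s\simeq0.08$. The
NNLO term then adds 3\% to each perturbative moment and changes their ratio by
only 0.2\%.

\section{CONCLUSIONS}
\noindent
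We have extended the perturbative spectral functions of the light hybrid
currents from NLO to NNLO. The currents do not mix, their anomalous dimension
is that of a twist-two operator, and their correlators are tied to the tensor
meson correlator at every order. In the $1^{-+}$ channel the new term is about
one fifth of the NLO result, although the mass at fixed $t_c$ hardly moves. In
the $0^{--}$ channel it is a few per cent. The gluon condensate coefficient is
still known only at NLO, and a complete NNLO sum rule would need its next
correction.

The method extends by one more order. At order $\als^4$, Eq.~(\ref{crit})
requires the $\ep^2$ terms of the NLO correlators, which are contained in our
$d$-dimensional expressions. Its other inputs are the four-loop $\beta$
function and anomalous dimension, or lower orders of these, and the form
factors of \cite{G1,G2} including their finite parts. We have not carried out
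that evaluation.

\end{document}
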